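\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathsf K}
\newcommand{\Q}{\mathsf Q}
\newcommand{\bm}{\mathsf{BM}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Brunn--Minkowski for arbitrary sprays]{The Brunn--Minkowski inequality characterizes Ricci curvature for arbitrary sprays, but only locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minkowski averages of sets can be formed along the geodesics of any spray, for instance those of an affine connection. A weighted Ricci bound is known to be equivalent to the Brunn--Minkowski inequality when the geodesics come from a convex variational problem. We decide what happens without this assumption. For every spray, in every dimension, the weighted Ricci curvature is the supremum of the curvature parameters for which the inequality holds locally. The global equivalence is false in every dimension at least three, even if the curvature is strictly positive. On the other hand, the global inequality survives all small perturbations of a Riemannian spray of positive weighted Ricci curvature, away from the cut locus.
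\end{abstract}

\maketitle

\section{Introduction}

Given two sets $A,B$ in a manifold, let $M_t(A,B)$ be the set of points $\gamma(t)$, where $\gamma$ is a geodesic with $\gamma(0)\in A$ and $\gamma(1)\in B$. The Brunn--Minkowski inequality $\bm(0,N)$ for a measure $\m$ reads
\begin{equation}\label{eq:bm0}
\m\big(M_t(A,B)\big)^{\frac1N}\geq(1-t)\,\m(A)^{\frac1N}+t\,\m(B)^{\frac1N},\qquad t\in(0,1).
\end{equation}
On a weighted Riemannian manifold it follows from the bound $\Ric_N\geq0$ on the weighted Ricci curvature \cite{CMS,Sturm}. Magnabosco, Portinale and Rossi \cite{MPR} proved the converse.

Neither \eqref{eq:bm0} nor $\Ric_N$ needs a distance. Both make sense once we have a measure and a \emph{spray}, that is, a homogeneous second order differential equation whose solutions play the role of geodesics. Assouline and Klartag \cite{AK} discovered that \eqref{eq:bm0} holds for oriented horocycles in the hyperbolic plane. Assouline \cite{A1} then took up the problem of describing the sprays that satisfy \eqref{eq:bm0}. On surfaces, under a projective metrizability assumption, he showed that the answer is again the curvature condition. His higher dimensional results \cite{A2,A3} concern curves that minimize an action. This leaves the following question.

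\medskip
\emph{For an arbitrary spray in dimension $n\geq3$, is \eqref{eq:bm0} equivalent to $\Ric_N\geq0$?}
\medskip

We answer it, in both its local and its global form. The curvature parameter $\K$ below is a continuous, positively $2$-homogeneous function on $TM$; in the Riemannian theory $\K(v)=K|v|^2$. An open set is \emph{convex} if it contains exactly one geodesic from any of its points to any other. The inequality $\bm(\K,N)$ is stated in Definition~\ref{def:bm}.

\begin{thm}[Local equivalence]\label{thm:local}
Let $M$ be a manifold of dimension $n\geq2$ with a spray and a smooth positive measure $\m$. Let $n<N<\infty$, or let $N=n$ if the $S$-curvature vanishes.
\begin{enumerate}
\item[(i)] If $\Ric_N>\K$ on $T_{x_0}M\setminus\{0\}$, then $\bm(\K,N)$ holds on a convex neighborhood of $x_0$.
\item[(ii)] If $\bm(\K,N)$ holds on a convex open set $U$, then $\Ric_N\geq\K$ on $TU$.
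\end{enumerate}
Consequently, for every $v\in T_{x_0}M$,
\begin{equation}\label{eq:sup}
\Ric_N(v)=\sup\big\{\K(v):\ \bm(\K,N)\text{ holds on a convex neighborhood of }x_0\big\}.
\end{equation}
\end{thm}

In dimension at least three, part (i) can be neither globalized nor extended to non-strict bounds.

\begin{thm}[Failure of the global equivalence]\label{thm:counter}
For every $n\geq3$ there is a complete torsion-free connection on $\R^n$, for which $\R^n$ and the unit ball are convex, with the following properties.
\begin{enumerate}
\item[(a)] If $\m$ is the Lebesgue measure, the $S$-curvature and the Ricci curvature vanish. Yet every nonempty convex open set contains compact sets $A,B$ with
\begin{equation}\label{eq:bad}
\m\big(M_{\frac12}(A,B)\big)<\min\{\m(A),\m(B)\}.
\end{equation}
\item[(b)] For every $N>n$ there is a smooth positive measure $\m$ such that $\Ric_N>0$ on the unit ball, and the unit ball contains compact sets satisfying \eqref{eq:bad}.
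\end{enumerate}
\end{thm}

Since \eqref{eq:bad} contradicts \eqref{eq:bm0} for every $N$, the answer to the question is negative. By (a), no condition on $\Ric_N$ alone can characterize \eqref{eq:bm0}, because the example has the same weighted Ricci curvature as flat space. By (b) and Theorem~\ref{thm:local}, the inequality has no local-to-global property for sprays. Nevertheless, the global inequality does not require a variational structure.

\begin{thm}[Global stability]\label{thm:stable}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq 2$ with a smooth positive measure $\m$, and let $n<N<\infty$. Let $U$ be a coordinate domain on which $\Ric_N>0$. Assume that for all $x,y\in U$ the point $y$ is not in the cut locus of $x$, and the minimizing geodesic from $x$ to $y$ lies in $U$. Then for every compact $W\subset U$ there is $\delta>0$ with the following property. Every spray on $U$ whose coefficients are $\delta$-close to those of $g$ in $C^2(U\times S^{n-1})$ satisfies \eqref{eq:bm0} for all compact $A,B\subset W$ of positive measure.
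\end{thm}

\subsection*{Relations with the variational theory}
The implication from curvature to \eqref{eq:bm0} is known for Finsler metrics \cite{Ohta}, for magnetic and more general autonomous Lagrangians \cite{A2,A3}, and for timelike geodesics in Lorentzian signature \cite{McC}, see also \cite{MS,Far}. These proofs transport mass optimally for the action whose extremals are the given curves. For a general spray no such action exists. To our knowledge, Theorem~\ref{thm:local}(i) and Theorem~\ref{thm:stable} are the first results of this kind in dimension $n\geq3$ that do without it. They cover sprays that are not even reparametrizations of Finsler sprays, cf.\ Remark~\ref{rmk:nonmetric}. In particular, \eqref{eq:sup} with $N=n$ expresses the Ricci tensor of a pseudo-Riemannian metric of any signature, in every direction, through volumes of sets of midpoints. Part (ii) of Theorem~\ref{thm:local} is the easier half, and extends the converse statements of \cite{MPR,A1,A2}.

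\subsection*{Strategy of the proof}
The guiding idea comes from \cite{MPR}. One linearizes the midpoint map $(x,y)\mapsto M_t(x,y)$ in both variables, and arranges for its two partial differentials to be compatible. Along a geodesic of size $\lambda$ the curvature acts at order $\lambda^2$, so the remaining mismatch is harmless if it costs only a term of fourth order.

In \cite{MPR} compatibility is obtained by choosing the \emph{sets}: they are built from a cube along the eigenvectors of the curvature operator. We do the same for Theorem~\ref{thm:local}(ii) and Theorem~\ref{thm:counter}. As the operator need not be diagonalizable, we pull back a single cube by the two differentials. A related use of the linearized midpoint map appears in \cite{Jui}.

In Theorem~\ref{thm:local}(i) the sets are given, and we obtain compatibility by choosing the \emph{cost} instead. We couple $A$ and $B$ optimally for an auxiliary cost, and interpolate along the spray, whose geodesics minimize nothing. The mismatch is the skew part of a matrix, and it enters the Jacobian only quadratically (Lemma~\ref{lem:det}). For the Euclidean cost this skew part is in general of order $\lambda$, so its square competes with the curvature. In a ball of radius $r$, an explicit cubic correction of the cost reduces it to $O(r\lambda)$, and the loss becomes $O(r^2\lambda^2)$.

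\subsection*{Open problems}
We do not describe all sprays for which \eqref{eq:bm0} holds globally. Theorem~\ref{thm:counter} shows that such a description must involve more than $\Ric_N$. We also do not know whether the metrizability assumption of \cite{A1} can be removed from the global statement on surfaces.

\section{Preliminaries}

We work in coordinates, with the Euclidean norm $|\cdot|$ and the associated operator norm. The ball of radius $r$ about the origin is $B_r$, and $\m=\varrho\,dx$.

\subsection{Sprays}
A spray is given in coordinates by the equation
\[
\ddot\gamma+2G(\gamma,\dot\gamma)=0,
\]
where $G(x,v)$ is smooth for $v\neq0$ and $G(x,\lambda v)=\lambda^2G(x,v)$ for $\lambda\geq0$. In particular $G$ is $C^1$, with locally Lipschitz derivatives. Solutions are called geodesics. Affine connections correspond to $G$ quadratic in $v$. A dot over a function of $(x,v)$ denotes its derivative along the geodesic flow. Set
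\[
\Gamma:=\partial_vG,\qquad R:=2\,\partial_xG-\dot\Gamma-\Gamma^2,\qquad S:=\tr\Gamma-d\log\varrho\,(v).
\]
The curvature operator $R$ and the $S$-curvature $S$ do not depend on the coordinates \cite{Shen}. Linearizing the geodesic equation gives the Jacobi equation
\begin{equation}\label{eq:jacobi}
\Big(\frac d{dt}+\Gamma\Big)^2J+RJ=0.
\end{equation}

\begin{defn}[Weighted Ricci curvature]
Let $\Ric:=\tr R$. For $N>n$ set
\[
\Ric_N:=\Ric+\dot S-\frac{S^2}{N-n}.
\]
If $S\equiv0$ we also allow $N=n$, with $\Ric_n:=\Ric$.
\end{defn}

For a Riemannian metric with $\m=e^{-V}\mathrm{vol}_g$ one has $S=dV$, and $\Ric_N$ is the usual Bakry--\'Emery tensor. The next fact goes back to Whitehead \cite{Wh}.

\begin{lem}\label{lem:convex}
For small $r$ the ball $B_r$ is convex. The geodesic $\gamma_{x,y}\colon[0,1]\to B_r$ from $x$ to $y$ has initial velocity of class $C^1$ in $(x,y)$, and
\[
|\dot\gamma_{x,y}(s)-(y-x)|\leq C|y-x|^2,\qquad s\in[0,1],
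\]
with $C$ independent of $r$.
\end{lem}

\begin{proof}
Since $|G|\leq C|v|^2$, for a geodesic $\gamma$ and a point $p$ in a small ball we have
\begin{equation}\label{eq:cvx}
\frac{d^2}{ds^2}|\gamma-p|^2\geq|\dot\gamma|^2.
\end{equation}
The exponential map is $C^1$, with differential $\Id$ at $v=0$. By the inverse function theorem, $x,y\in B_r$ are joined by a unique geodesic with initial velocity in a fixed small ball, and this velocity is $C^1$ in $(x,y)$. The geodesic lies in $B_{Cr}$, hence in $B_r$ by \eqref{eq:cvx} with $p=0$.

Now let $\gamma$ be any geodesic in $B_r$ from $x$ to $y$. Integrating \eqref{eq:cvx} with $p=x$ and $p=y$ gives $\int_0^1|\dot\gamma|^2\leq2|y-x|^2$. Thus $\int_0^1|\ddot\gamma|\leq C|y-x|^2$. As $\dot\gamma$ has mean $y-x$, this proves the estimate, and therefore uniqueness.
\end{proof}

\subsection{Optimal transport}
Let $O\subset\R^n$ be open. We call $c\colon O\times O\to\R$ an \emph{admissible cost} if:
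\begin{itemize}
\item $c$ is locally $C^{1,1}$, and smooth off the diagonal;
\item the maps $y\mapsto\nabla_xc(x,y)$ and $x\mapsto\nabla_yc(x,y)$ are injective;
\item the matrix $\Q:=-(\partial_{x^i}\partial_{y^j}c)_{ij}$ is invertible off the diagonal.
\end{itemize}
Two pairs $(x,y)$, $(x',y')$ are \emph{$c$-monotone} if $c(x,y)+c(x',y')\leq c(x,y')+c(x',y)$. The following is standard, cf.\ \cite{GM} and \cite[Chapter~10]{Vil}.

\begin{lem}\label{lem:ot}
Let $c$ be admissible and let $A,B\subset O$ be compact of positive measure. There are a Borel set $A'\subset A$ of full measure and an injective Borel map $T\colon A'\to B$ such that:
\begin{enumerate}
\item any two pairs in the graph of $T$ are $c$-monotone;
\item $\m(T(F))=\frac{\m(B)}{\m(A)}\m(F)$ for every Borel set $F\subset A'$;
\item if $T(x)\neq x$, then $T$ is differentiable at $x$ relative to $A'$, and $DT(x)=\Q(x,T(x))^{-1}H$ with $H$ symmetric and nonnegative.
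\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be an optimal plan between the normalized restrictions of $\m$ to $A$ and $B$. Kantorovich duality provides a locally semiconvex function $f$ on $O$ such that $x$ minimizes $f+c(\cdot,y)$ whenever $(x,y)\in\spt\pi$. This implies that $\spt\pi$ is $c$-monotone. Where $f$ is differentiable we get
\[
\nabla f(x)+\nabla_xc(x,y)=0,
\]
which determines $y=T(x)$. In the same way, almost every $y$ has only one partner $x$. After removing a null set, $T$ is injective and (1), (2) hold. Since $\spt\pi$ is compact, $T$ is continuous relative to its domain.

By Alexandrov's theorem \cite[Theorem~14.25]{Vil} we may also assume that, at each point of $A'$, $f$ has a second order expansion and $\nabla f$ is differentiable relative to its domain. The implicit function theorem then gives (3), with $H=\nabla^2f(x)+\nabla_{xx}^2c(x,y)$. This matrix is nonnegative by minimality.
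\end{proof}

We will also use the area formula in the following form \cite[3.1.8, 3.2.5]{Fed}. If a Borel map $\Phi$ is injective on a Borel set $F$ and differentiable relative to $F$ at each point of $F$, then
\begin{equation}\label{eq:area}
\m(\Phi(F))=\int_F\frac{\varrho\circ\Phi}{\varrho}\,|\det D\Phi|\,d\m.
\end{equation}

\subsection{Brunn--Minkowski inequality}
For $\kappa\in\R$ let $\tau^{(t)}_{\kappa,N}:=t^{1/N}\sigma^{1-1/N}$, where
\[
\sigma:=\frac{\sin\big(t\sqrt{\kappa/(N-1)}\big)}{\sin\sqrt{\kappa/(N-1)}}.
\]
We read $\sigma=t$ for $\kappa=0$, use hyperbolic sines for $\kappa<0$, and put $\sigma=+\infty$ for $\kappa\geq(N-1)\pi^2$. The coefficient is nondecreasing in $\kappa$. As $\kappa\to0$, uniformly in $t$,
\begin{equation}\label{eq:tau}
\tau^{(t)}_{\kappa,N}=t\Big(1+\frac{1-t^2}{6N}\,\kappa+O\big((1-t)\kappa^2\big)\Big).
\end{equation}

\begin{defn}[Brunn--Minkowski inequality]\label{def:bm}
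Let $U$ be open. For compact $A,B\subset U$, consider all geodesics $\gamma\colon[0,1]\to U$ with $\gamma(0)\in A$ and $\gamma(1)\in B$. Let $M_t(A,B)$ be the set of the points $\gamma(t)$, and let $\Theta(A,B)$ be the infimum of $\K(\dot\gamma(0))$. A convex set $U$ satisfies $\bm(\K,N)$ if
\[
\m\big(M_t(A,B)\big)^{\frac1N}\geq\tau^{(1-t)}_{\Theta(A,B),N}\,\m(A)^{\frac1N}+\tau^{(t)}_{\Theta(A,B),N}\,\m(B)^{\frac1N}
\]
for all compact $A,B\subset U$ of positive measure and all $t\in(0,1)$.
\end{defn}

For $\K=0$ this is \eqref{eq:bm0}. For a Riemannian metric and $\K(v)=K|v|_g^2$, the coefficients are those of \cite{Sturm,MPR}.

\section{Brunn--Minkowski and Ricci curvature are locally equivalent}

\subsection{Infinitesimal volume distortion}\label{sec:inf}
Let $\gamma\colon[0,1]\to U$ be a nonconstant geodesic from $x$ to $y$ in a chart. Define the parallel transport $P$ by $\dot P+\Gamma P=0$, $P(0)=\Id$, and put $\hat R:=P^{-1}RP$. By \eqref{eq:jacobi}, the Jacobi fields are the fields $Pj$ with $\ddot\jmath+\hat Rj=0$. Setting $\psi(t):=\int_0^tS(\dot\gamma)$, Liouville's formula gives
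\begin{equation}\label{eq:liouville}
\frac{\varrho(\gamma(t))}{\varrho(x)}\det P(t)=e^{-\psi(t)}.
\end{equation}

We call $\gamma$ \emph{regular} if $\ddot\jmath+\hat Rj=0$ has unique matrix solutions $a,b$ with
\[
a(0)=b(1)=\Id,\qquad a(1)=b(0)=0,
\]
and these are invertible on $(0,1)$. Their determinants are then positive on $(0,1)$. We write $a=(1-t)\alpha$ and $b=t\beta$.

A \emph{regular family} on an open set $O\subset U$ is a choice of geodesics $\gamma_{x,y}$ in $U$ from $x$ to $y$, for $x,y\in O$. They must be constant for $x=y$ and regular otherwise, with initial velocity $C^1$ in $(x,y)$. The map $M_t(x,y):=\gamma_{x,y}(t)$ then satisfies, for $x\neq y$,
\begin{equation}\label{eq:dM}
D_xM_t=(1-t)P(t)\alpha(t),\qquad D_yM_t=t\,P(t)\beta(t)P(1)^{-1}.
\end{equation}
With $z=M_t(x,y)$, the normalized Jacobians with respect to $\m$ are
\begin{equation}\label{eq:w}
\begin{aligned}
w_0&:=\frac{\varrho(z)}{\varrho(x)}\,\frac{\det D_xM_t}{(1-t)^n}=e^{-\psi(t)}\det\alpha,\\
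w_1&:=\frac{\varrho(z)}{\varrho(y)}\,\frac{\det D_yM_t}{t^n}=e^{\psi(1)-\psi(t)}\det\beta.
\end{aligned}
\end{equation}

The measure contributes $N-n$ further dimensions. If $N>n$, the function $\varphi:=e^{-\psi/(N-n)}$ is a positive solution of
\begin{equation}\label{eq:scalar}
\ddot\varphi+k\varphi=0,\qquad k:=\frac{\dot S}{N-n}-\frac{S^2}{(N-n)^2}.
\end{equation}
By Sturm's separation theorem, \eqref{eq:scalar} has unique solutions $a_*=(1-t)\alpha_*$ and $b_*=t\beta_*$ with boundary values $(1,0)$ and $(0,1)$, and they are positive on $(0,1)$. Define
\[
\vartheta_0:=\big(\alpha_*^{N-n}\det\alpha\big)^{\frac1N},\qquad\vartheta_1:=\big(\beta_*^{N-n}\det\beta\big)^{\frac1N}.
\]
For $N=n$ the starred factors are omitted.

\begin{lem}\label{lem:holder}
For every regular geodesic, every $t\in(0,1)$ and all $p,q\geq0$,
\[
\Big((1-t)(w_0p)^{\frac1n}+t(w_1q)^{\frac1n}\Big)^{\frac nN}\geq(1-t)\,\vartheta_0\,p^{\frac1N}+t\,\vartheta_1\,q^{\frac1N}.
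\]
Equality holds for some $p,q>0$.
\end{lem}

\begin{proof}
For $N=n$ we have $\psi=0$, and this is an identity. Otherwise let $u_0:=\alpha_*\varphi(0)/\varphi(t)$ and $u_1:=\beta_*\varphi(1)/\varphi(t)$. Since $\varphi=\varphi(0)a_*+\varphi(1)b_*$, we have $(1-t)u_0+tu_1=1$. By \eqref{eq:w}, $w_iu_i^{N-n}=\vartheta_i^N$. The claim is now H\"older's inequality with exponents $\frac Nn$ and $\frac N{N-n}$. It is an equality for $p=u_0^n/w_0$ and $q=u_1^n/w_1$.
\end{proof}

\begin{lem}\label{lem:expansion}
For small $r$, the geodesics of Lemma~\ref{lem:convex} form a regular family on $B_r$. Let $v=\dot\gamma_{x,y}(0)$ and $\lambda=|v|$. Uniformly in $r$, in $x\neq y$ and in $t$,
\begin{gather}
\alpha,\beta=\Id+O(\lambda^2),\qquad P(t)=\Id+O(\lambda),\qquad P(1)=\Id-\Gamma(0,y-x)+O(r\lambda),\label{eq:exp1}\\
\vartheta_0=1+\frac{t(2-t)}{6N}\Ric_N(v)+O(t\lambda^3),\qquad
\vartheta_1=1+\frac{1-t^2}{6N}\Ric_N(v)+O\big((1-t)\lambda^3\big).\label{eq:exp2}
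\end{gather}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:convex}, $\lambda$ is comparable to $|y-x|$, so $\lambda\leq Cr$. Also $\gamma(s)=x+O(\lambda)$ and $\dot\gamma(s)=v+O(\lambda^2)$. The functions $\Gamma$, $R$, $k$ are smooth off the zero section and homogeneous of degrees $1,2,2$. Hence $\Gamma(\gamma,\dot\gamma)=\Gamma(0,y-x)+O(r\lambda)$, which gives the estimates for $P$. Likewise $\hat R(s)=R(v)+O(\lambda^3)$ and $k(s)=k(0)+O(\lambda^3)$.

Let $\mathcal G(t,s):=\min\{s,t\}(1-\max\{s,t\})$. The boundary value problem for $b$ is equivalent to
\[
b(t)=t\,\Id+\int_0^1\mathcal G(t,s)\hat R(s)b(s)\,ds.
\]
For small $\lambda$ it has a unique solution by contraction, and $b(s)=s\,\Id+O(\lambda^2)$. Since $\int\mathcal G\,ds=t(1-t)/2$ and $\int\mathcal G\,s\,ds=t(1-t^2)/6$, substituting back yields
\[
\beta=\Id+\frac{1-t^2}{6}R(v)+O\big((1-t)\lambda^3\big).
\]
The same holds for $\beta_*$, with $k(0)$ in place of $R(v)$. It also holds for $\alpha$ and $\alpha_*$, with $1-t$ in place of $t$. Taking determinants and using $\tr R(v)+(N-n)k(0)=\Ric_N(v)$, we obtain \eqref{eq:exp2}.
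\end{proof}

\subsection{The choice of the sets}
We first construct sets whose midpoints fill, to leading order, a cube.

\begin{lem}\label{lem:cubes}
Let $U$ be convex and let $M_t$ be differentiable at $(x,y)$, with partial differentials $L_0,L_1$ of positive determinant. Define $w_0,w_1$ by the first expressions in \eqref{eq:w}. For all $p,q>0$ there are compact sets $A_\varepsilon$, $B_\varepsilon$ shrinking to $x$, $y$ as $\varepsilon\to0$, such that $\varepsilon^{-n}\m(A_\varepsilon)\to p$, $\varepsilon^{-n}\m(B_\varepsilon)\to q$ and
\[
\limsup_{\varepsilon\to0}\varepsilon^{-n}\m\big(M_t(A_\varepsilon,B_\varepsilon)\big)\leq\Big((1-t)(w_0p)^{\frac1n}+t(w_1q)^{\frac1n}\Big)^n.
\]
\end{lem}

\begin{proof}
Let $z=M_t(x,y)$, and let $\mathcal C$ be a closed cube centered at $0$ of Lebesgue measure $1/\varrho(z)$. Put $\ell_0:=(1-t)(w_0p)^{1/n}$, $\ell_1:=t(w_1q)^{1/n}$ and
\[
A_\varepsilon:=x+\varepsilon\ell_0L_0^{-1}\mathcal C,\qquad B_\varepsilon:=y+\varepsilon\ell_1L_1^{-1}\mathcal C.
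\]
The first two limits follow from \eqref{eq:w}. Since $\ell_0\mathcal C+\ell_1\mathcal C=(\ell_0+\ell_1)\mathcal C$, differentiability gives
\[
M_t(A_\varepsilon,B_\varepsilon)\subset z+\varepsilon\big(\ell_0+\ell_1+o(1)\big)\mathcal C.\qedhere
\]
\end{proof}

\subsection{Comparison of determinants}
For a real matrix $E$, let $E_s$ and $E_a$ be its symmetric and skew parts. If $E_s>0$, we call $\omega(E):=|E_s^{-1}E_a|$ the \emph{twist} of $E$.

\begin{lem}\label{lem:det}
Let $H$ be symmetric and positive definite. Let $E_s>0$ and $\omega=\omega(E)$. Then, for $t\in(0,1)$,
\[
\det\big((1-t)\Id+tEH\big)^{\frac1n}\geq(1-t)\big(1-t\omega^2\big)+t\big(1-(1-t)\omega^2\big)\det(EH)^{\frac1n}.
\]
\end{lem}

\begin{proof}
If $X$ is symmetric and positive definite and $Y$ is skew, the nonzero eigenvalues of $X^{-1}Y$ come in pairs $\pm i\mu_j$. Thus
\[
\det(X+Y)=\det X\prod_j(1+\mu_j^2)\geq\det X,
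\]
which is the Ostrowski--Taussky inequality \cite{OT}. In particular,
\[
\chi:=\Big(\frac{\det E_s}{\det E}\Big)^{\frac1n}\geq(1+\omega^2)^{-\frac12}\geq1-\frac{\omega^2}2.
\]
Write $(1-t)\Id+tEH=\big((1-t)H^{-1}+tE\big)H$. Discard the skew part of the first factor and apply Minkowski's determinant inequality. The left-hand side of the claim is then at least $(1-t)+t\chi\det(EH)^{1/n}$. This suffices for $t\leq\frac12$.

For $t\geq\frac12$, let $F=E^{-1}$ and write $(1-t)\Id+tEH=E\big((1-t)F+tH\big)$. As $F_s=FE_sF^{T}$, we have $F_s>0$ and $\det F_s/\det F=\chi^n$. The same argument now gives the lower bound $(1-t)\chi+t\det(EH)^{1/n}$.
\end{proof}

The next proposition follows the Jacobian method of \cite{CMS}, except that the cost and the curves are unrelated.

\begin{prop}\label{prop:transport}
Consider a regular family and an admissible cost $c$ on $O$. Fix $t\in(0,1)$, compact sets $A,B\subset O$ of positive measure, and numbers $\theta_0,\theta_1\geq0$. For $x\neq y$ define
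\begin{equation}\label{eq:E}
E:=\alpha^{-1}\beta\,P(1)^{-1}\Q^{-1}.
\end{equation}
Assume that:
\begin{enumerate}
\item[(H1)] distinct $c$-monotone pairs in $A\times B$ have distinct images under $M_t$;
\item[(H2)] for $x\in A$, $y\in B$ with $x\neq y$, we have $E_s>0$, $\omega=\omega(E)\leq1$, and
\[
\vartheta_0\,(1-t\omega^2)\geq\theta_0,\qquad\vartheta_1\,\big(1-(1-t)\omega^2\big)\geq\theta_1;
\]
\item[(H3)] $\theta_0,\theta_1\leq1$ if $A\cap B\neq\emptyset$.
\end{enumerate}
Then
\[
\m\big(M_t(A,B)\big)^{\frac1N}\geq(1-t)\,\theta_0\,\m(A)^{\frac1N}+t\,\theta_1\,\m(B)^{\frac1N}.
\]
\end{prop}

\begin{proof}
Take $T$ from Lemma~\ref{lem:ot} and set $T_t(x):=M_t(x,T(x))$. By (H1), $T_t$ is injective. Let $A_0:=\{T(x)=x\}$, $A_1:=A'\setminus A_0$ and $j:=\m(B)/\m(A)$.

Let $x\in A_1$ and $y=T(x)$. Since $\det E>0$, also $\det\Q>0$. By \eqref{eq:area} and Lemma~\ref{lem:ot}(2), for almost every such $x$,
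\[
\frac{\varrho(y)}{\varrho(x)}\det(\Q^{-1}H)=j.
\]
In particular $H>0$. By \eqref{eq:dM},
\[
DT_t=P(t)\,\alpha\,\big((1-t)\Id+tEH\big).
\]
Using \eqref{eq:liouville} and \eqref{eq:w}, we find
\[
j_t:=\frac{\varrho(T_t(x))}{\varrho(x)}\det DT_t=w_0\det\big((1-t)\Id+tEH\big),\qquad w_0\det(EH)=w_1j.
\]
We apply Lemma~\ref{lem:det}, and then Lemma~\ref{lem:holder} with $p=(1-t\omega^2)^n$ and $q=(1-(1-t)\omega^2)^nj$. Since $s^{n/N}\geq s$ on $[0,1]$, (H2) gives
\begin{equation}\label{eq:jt}
j_t^{\frac1N}\geq(1-t)\,\theta_0+t\,\theta_1\,j^{\frac1N}\qquad\text{a.e.\ on }A_1.
\end{equation}

On $A_0$ the map $T_t$ is the identity, and we set $j_t=1$. If $\m(A_0)>0$, then $j=1$ by Lemma~\ref{lem:ot}(2), and $A\cap B\neq\emptyset$. So \eqref{eq:jt} holds on $A_0$ too, by (H3). Finally, injectivity and \eqref{eq:area} give
\[
\m\big(M_t(A,B)\big)\geq\m\big(T_t(A')\big)=\int_{A'}j_t\,d\m\geq\m(A)\Big((1-t)\,\theta_0+t\,\theta_1\,j^{\frac1N}\Big)^N.\qedhere
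\]
\end{proof}

\subsection{The choice of the cost}
On $B_r\times B_r$ we take
\begin{equation}\label{eq:cost}
c(x,y):=\frac12|y-x|^2-\big\langle x,G(0,y-x)\big\rangle.
\end{equation}
The cubic term is designed to cancel the first order term of $P(1)$ in \eqref{eq:exp1}.

\begin{prop}[Control of the twist]\label{prop:cost}
For small $r$, the cost \eqref{eq:cost} is admissible on $B_r$, and (H1) holds for all $A,B\subset B_r$ and all $t\in(0,1)$. Moreover, for $x\neq y$ we have $E_s>0$ and
\[
\omega(E)\leq Cr\lambda,\qquad\lambda=|\dot\gamma_{x,y}(0)|,
\]
with $C$ independent of $r,x,y,t$.
\end{prop}

\begin{proof}
\underline{Step 1: admissibility.} Write $G_0:=G(0,\cdot)$ and $\Gamma_0:=\Gamma(0,\cdot)$. The map $\Gamma_0$ is globally Lipschitz, so $c$ is $C^{1,1}$. We have
\[
\nabla_xc=x-y-G_0(y-x)+\Gamma_0(y-x)^Tx,\qquad\nabla_yc=y-x-\Gamma_0(y-x)^Tx.
\]
The terms containing $G_0$ or $\Gamma_0$ are $Cr$-Lipschitz in each variable, which gives the two injectivity properties. Off the diagonal,
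\begin{equation}\label{eq:Q}
\Q=\Id+\Gamma_0(y-x)-\Sigma,\qquad\Sigma_{ij}:=\sum_lx^l\,\partial_i\partial_jG_0^l(y-x).
\end{equation}
The matrix $\Sigma$ is symmetric and $O(r)$. In particular $\Q$ is invertible.

\smallskip
\noindent\underline{Step 2: the twist.} By \eqref{eq:Q}, \eqref{eq:exp1} and $\lambda\leq Cr$,
\[
E^{-1}=\Q\,P(1)\,\beta^{-1}\alpha=\Id-\Sigma+O(r\lambda).
\]
Thus $E$ differs by $O(r\lambda)$ from the symmetric matrix $(\Id-\Sigma)^{-1}=\Id+O(r)$. The claims on $E$ follow.

\smallskip
\noindent\underline{Step 3: injectivity.} We use Minty's argument, as in \cite{MPW}. Let $(x,y)$, $(x',y')$ be $c$-monotone, and put $\xi=x'-x$, $\eta=y'-y$. The Lipschitz bound of Step 1 gives
\[
0\leq c(x,y')+c(x',y)-c(x,y)-c(x',y')\leq\langle\xi,\eta\rangle+Cr|\xi||\eta|.
\]
Let $X=(1-t)|\xi|$ and $Y=t|\eta|$. If $Cr\leq\frac12$, then
\[
|(1-t)\xi+t\eta|^2\geq X^2+Y^2-XY\geq\tfrac14(X+Y)^2.
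\]
By \eqref{eq:dM} and \eqref{eq:exp1}, $D_xM_t=(1-t)(\Id+O(r))$ and $D_yM_t=t(\Id+O(r))$. These estimates extend to the diagonal by continuity. Integrating along a segment in $B_r\times B_r$, we obtain
\[
|M_t(x',y')-M_t(x,y)|\geq\big(\tfrac12-Cr\big)(X+Y).
\]
This proves (H1).
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) Take a chart centered at $x_0$. By homogeneity and compactness there is $\eta>0$ such that $\Ric_N(v)\geq\K(v)+\eta|v|^2$ over $B_r$, for all small $r$. We apply Proposition~\ref{prop:transport} on $B_r$ with the cost \eqref{eq:cost} and
\[
\theta_0:=\frac{\tau^{(1-t)}_{\Theta(A,B),N}}{1-t},\qquad\theta_1:=\frac{\tau^{(t)}_{\Theta(A,B),N}}{t}.
\]
Hypothesis (H1) holds by Proposition~\ref{prop:cost}. If $A\cap B\neq\emptyset$, then $\Theta(A,B)\leq0$, which gives (H3).

For (H2), let $x\in A$ and $y\in B$ be distinct, $v=\dot\gamma_{x,y}(0)$ and $\lambda=|v|\leq Cr$. By Proposition~\ref{prop:cost}, \eqref{eq:exp2} and \eqref{eq:tau},
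\begin{align*}
\vartheta_1\big(1-(1-t)\omega^2\big)&\geq1+\frac{1-t^2}{6N}\big(\K(v)+\eta\lambda^2\big)-C(1-t)\big(\lambda^3+r^2\lambda^2\big)\\
&\geq\frac{\tau^{(t)}_{\K(v),N}}{t}+(1-t)\lambda^2\Big(\frac{\eta}{6N}-Cr\Big).
\end{align*}
For $r$ small, independently of $A$, $B$ and $t$, the last term is nonnegative. Since $\K(v)\geq\Theta(A,B)$, the right-hand side is at least $\theta_1$. The bound for $\vartheta_0$ is the same, with $t$ and $1-t$ exchanged. Hence $B_r$ satisfies $\bm(\K,N)$.

(ii) Let $x_0\in U$ and $0\neq v\in T_{x_0}M$. Take a chart centered at $x_0$ and a small ball $B_r\subset U$. Since $U$ is convex, its geodesics between points of $B_r$ are those of Lemma~\ref{lem:convex}. For small $s>0$ let $y=\exp_{x_0}(sv)$ and $t=\frac12$.

Choose $p,q>0$ giving equality in Lemma~\ref{lem:holder}, and apply $\bm(\K,N)$ to the sets of Lemma~\ref{lem:cubes}. As $\varepsilon\to0$ we have $\Theta(A_\varepsilon,B_\varepsilon)\to s^2\K(v)$, and therefore
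\[
\tfrac12\big(\vartheta_0\,p^{\frac1N}+\vartheta_1\,q^{\frac1N}\big)\geq\tau^{(1/2)}_{s^2\K(v),N}\big(p^{\frac1N}+q^{\frac1N}\big).
\]
By \eqref{eq:exp2} and \eqref{eq:tau},
\[
1+\frac{s^2}{8N}\Ric_N(v)+O(s^3)\geq1+\frac{s^2}{8N}\K(v)+O(s^4).
\]
Letting $s\to0$ gives $\Ric_N(v)\geq\K(v)$.

Finally, \eqref{eq:sup} follows from (ii), and from (i) applied to $\K=\Ric_N-\eta|\cdot|^2$ with $\eta\downarrow0$.
\end{proof}

\section{The global inequality}

\subsection{Perturbations of Riemannian sprays}
We use Mather's shortening lemma \cite[Corollary~8.2]{Vil} in the following form. Let $c=d_g^2/2$ on a complete Riemannian manifold, and let $W$ be compact. If two minimizing geodesics $\gamma_1,\gamma_2$ have $c$-monotone pairs of endpoints in $W$, then for all $t\in(0,1)$
\begin{equation}\label{eq:mather}
\sup_{s\in[0,1]}d_g\big(\gamma_1(s),\gamma_2(s)\big)\leq\frac{C_W}{\min\{t,1-t\}}\,d_g\big(\gamma_1(t),\gamma_2(t)\big).
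\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose an open set $O$ with $W\subset O\Subset U$. The minimizing geodesics with endpoints in $\overline O$ fill a compact subset of $U$ and have no conjugate points, so they form a regular family. The cost $c=d_g^2/2$ is smooth and admissible, with $\nabla_xc=-g_x\exp_x^{-1}(y)$. We write $\lambda=d_g(x,y)$. The positive constants $c_0,C$ below do not depend on $x,y,t,\delta$.

\smallskip
\noindent\underline{Step 1: the Riemannian spray.} Fix $x\neq y$. A linear change of coordinates acts on $E$ by congruence, so we may assume $g_x=\Id$. Then $\hat R$ is symmetric and $\Q=\dot b(0)P(1)^{-1}$. The Wronskians $b^T\dot b-\dot b^Tb$ and $b^T\dot a-\dot b^Ta$ are constant, equal to $0$ and $-\dot b(0)^T$. It follows that $\frac d{dt}(b^{-1}a)=-b^{-1}b^{-T}\dot b(0)^T$, and hence
\[
E^{-1}=\frac t{1-t}\,\dot b(0)\,b(t)^{-1}a(t)=\frac t{1-t}\int_t^1\dot b(0)\,b(s)^{-1}b(s)^{-T}\,\dot b(0)^T\,ds.
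\]
So $E$ is symmetric and positive definite. In the original coordinates, $\alpha$, $\beta$ and $E$ extend continuously and invertibly to $\overline O\times\overline O\times[0,1]$. Therefore $E\geq c_0\Id$.

Next let $h(t):=t\vartheta_1=(b_*^{N-n}\det b)^{1/N}$. Put $V=\dot b\,b^{-1}$, which is symmetric when $g_x=\Id$, and $u=\dot b_*/b_*$. Then
\[
N(\log h)'=\tr V+(N-n)u,\qquad N(\log h)''=-\tr V^2-(N-n)u^2-\Ric_N(\dot\gamma).
\]
By the Cauchy--Schwarz inequality, $h''\leq-\Ric_N(\dot\gamma)\,h/N\leq-c_0\lambda^2h$. Since $h(0)=0$ and $h(1)=1$, concavity gives $h\geq t$, and then $h\geq t+c_0\lambda^2t(1-t^2)/6$. The same argument applies to $(1-t)\vartheta_0$. After decreasing $c_0$,
\begin{equation}\label{eq:slack}
\vartheta_0\geq1+c_0\,t\lambda^2,\qquad\vartheta_1\geq1+c_0(1-t)\lambda^2.
\end{equation}

\smallskip
\noindent\underline{Step 2: the perturbed spray.} We mark its objects with a tilde, and keep the cost $c$. By homogeneity, the two exponential maps differ by $O(\delta|v|^2)$, and their differentials by $O(\delta|v|)$. For small $\delta$, the implicit function theorem gives geodesics $\tilde\gamma_{x,y}$ in $U$, for $x,y\in O$, with initial velocity $C^1$ in $(x,y)$ and
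\[
\|\tilde\gamma_{x,y}-\gamma_{x,y}\|_{C^1}\leq C\delta\lambda^2.
\]
The quantities $\Gamma$, $R$ and $k$ involve at most two derivatives of $G$. Along these curves, therefore, $\|\tilde P-P\|_{C^1}\leq C\delta\lambda$, while $\hat R$ and $k$ change by $O(\delta\lambda^2)$.

The unperturbed Dirichlet problems for $a,b,a_*,b_*$ form a compact family of uniquely solvable linear problems. Their solutions thus change by $O(\delta\lambda^2)$ in $C^2([0,1])$. The differences vanish at $t=0$ and $t=1$, so they are $O(t(1-t)\delta\lambda^2)$. It follows that the perturbed family is regular, and that
\begin{equation}\label{eq:pert}
|\tilde\vartheta_0-\vartheta_0|\leq Ct\delta\lambda^2,\qquad|\tilde\vartheta_1-\vartheta_1|\leq C(1-t)\delta\lambda^2,\qquad|\tilde E-E|\leq C\delta\lambda.
\end{equation}
By \eqref{eq:dM}, the map $\tilde M_t-M_t$ and its differential in $(x,y)$ have $t$-derivative $O(\delta)$. They vanish for $t=0,1$, so they are $O(t(1-t)\delta)$ on $O\times O$. Hence $\tilde M_t-M_t$ is $Ct(1-t)\delta$-Lipschitz on $W\times W$.

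\smallskip
\noindent\underline{Step 3: conclusion.} We apply Proposition~\ref{prop:transport} to the perturbed family, with $\theta_0=\theta_1=1$. For $c$-monotone pairs in $W\times W$, \eqref{eq:mather} and Step 2 give
\[
|\tilde M_t(x,y)-\tilde M_t(x',y')|\geq(c_0-C\delta)\,t(1-t)\big(|x-x'|+|y-y'|\big).
\]
This proves (H1) for small $\delta$. Since $E$ is symmetric and $E\geq c_0\Id$, \eqref{eq:pert} gives $\tilde E_s>0$ and $\omega(\tilde E)\leq C\delta\lambda$. As $\lambda$ is bounded, (H2) follows from \eqref{eq:slack} and \eqref{eq:pert} for small $\delta$. Hypothesis (H3) is trivial.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $x=(s,\zeta,\xi)\in\R\times\mathbb C\times\R^{n-3}$, and consider the connection with geodesic equations
\begin{equation}\label{eq:example}
\ddot s=0,\qquad\ddot\zeta+2i\,\dot s^2\zeta=0,\qquad\ddot\xi=0.
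\end{equation}
It is clearly complete. Let $\theta=s_1-s_0$. As $(1+i)^2=2i$ and $\sin((1+i)\theta)\neq0$ for $\theta\neq0$, there is exactly one geodesic from $(s_0,\zeta_0,\xi_0)$ to $(s_1,\zeta_1,\xi_1)$. Its components $s$ and $\xi$ are affine, and
\[
\zeta(t)=\frac{\sin((1-t)(1+i)\theta)}{\sin((1+i)\theta)}\,\zeta_0+\frac{\sin(t(1+i)\theta)}{\sin((1+i)\theta)}\,\zeta_1,
\]
with the obvious limit for $\theta=0$. Moreover $\operatorname{Re}(\bar\zeta\ddot\zeta)=0$, so
\begin{equation}\label{eq:norm}
\frac{d^2}{dt^2}\frac{|\gamma|^2}{2}=|\dot\gamma|^2.
\end{equation}
Hence the Euclidean balls about the origin are convex.

Here $G=(0,i\dot s^2\zeta,0)$. The only nonzero entries of $\Gamma$ lie in the $s$-column and the $\zeta$-rows, so $\tr\Gamma=0$ and $\Gamma^2=0$. The matrix $2\partial_xG$ is multiplication by $2i\dot s^2$ on the $\zeta$-plane, which has real trace zero. Thus $\Ric=0$.

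The midpoint has $\zeta$-component $(\zeta_0+\zeta_1)/\big(2\cos\frac{(1+i)\theta}2\big)$. The two partial differentials of $M_{1/2}$ are block triangular, and both have determinant $2^{-n}/D(\theta)$, where
\[
D(\theta):=\Big|\cos\frac{(1+i)\theta}2\Big|^2=\frac{\cos\theta+\cosh\theta}2\geq1+\frac{\theta^4}{24}.
\]
By Lemma~\ref{lem:cubes} with $p=q=1$, sets satisfying \eqref{eq:bad} exist near any pair of points for which $w_0=w_1<1$.

(a) For the Lebesgue measure, $S=\tr\Gamma=0$ and $w_0=w_1=1/D(\theta)$. This is less than $1$ for any two points with different coordinates $s$.

(b) Let $\m=e^{-\varepsilon|x|^2/2}dx$ with $\varepsilon=\min\{\frac14,N-n\}$. Then $S=\varepsilon\langle x,v\rangle$, and $\dot S=\varepsilon|v|^2$ by \eqref{eq:norm}. Therefore
\[
\Ric_N=\varepsilon|v|^2-\frac{\varepsilon^2\langle x,v\rangle^2}{N-n}\geq\varepsilon\big(1-|x|^2\big)|v|^2,
\]
which is positive in the unit ball. The points $(\pm\frac12,0,0)$ have midpoint $0$, and for them
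\[
w_0=w_1=\frac{e^{\varepsilon/8}}{D(1)}\leq\frac{24}{25}\,e^{1/32}<1.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:nonmetric}
For a Finsler spray, $R(v)$ is self-adjoint with respect to the fundamental tensor. Reparametrizing the geodesics changes the operator induced on $T_xM/\R v$ by a real multiple of the identity \cite{Shen}. So $R(v)$ has real spectrum for every projectively metrizable spray. For \eqref{eq:example}, instead, $R(\partial_s)$ has the eigenvalues $\pm2i$.

Now take a cap smaller than a hemisphere in the round sphere of dimension $n\geq3$, in normal coordinates, and add $\varepsilon$ times the coefficients of \eqref{eq:example} to those of the sphere. At the center, $R(\partial_s)$ has the eigenvalues $1\pm2i\varepsilon$. For small $\varepsilon\neq0$ this spray is not projectively metrizable, and Theorem~\ref{thm:stable} applies to it.
\end{rmk}

\end{document}
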